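\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\vd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Young evolution equations and Gronwall's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives a short proof of the theorem of Gubinelli, Lejay and Tindel
on the evolution problem
$$
\vd Y_t=-AY_t\vd t+B(Y_t)\vd X_t,
$$
in which $-A$ generates an analytic semi-group and $X$ is a H\"older path.
The additive case is solved by a single Bochner integral. For the non-linear
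case we put Young's inequality in an integral form. Local and global
existence, uniqueness and Lipschitz dependence on $X$ then follow from Picard
iteration and the ordinary Gronwall lemma. The proof needs less smoothness of
$B$ than the original one, and an example shows that the resulting threshold
is sharp.
\end{abstract}

\section{Introduction}

Ordinary differential equations driven by a path of H\"older exponent above
$1/2$ can be solved with Young's integral \cite{Young,Lyons}, and Davie
\cite{Davie} determined how smooth their coefficient must be for uniqueness.

\vspace{0.3cm}

For parabolic evolution equations, the basic theorem is due to Gubinelli,
Lejay and Tindel \cite{GLT}. Results of this kind have mainly been reached in
three ways:
\begin{itemize}
\item
In \cite{GLT}, the convolution of the semi-group with the noise is built from
dyadic sums, and its additivity, continuity and H\"older regularity are
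established in turn. The non-linear equation is solved on a short interval
and then continued. This requires propagating a second, stronger space norm
and patching H\"older estimates. Galeati \cite[Section 7]{Gal} gives a compact
treatment of a more general equation, based on the same convolution.
\item
In \cite{GT} and its sequels, such as \cite{ALT1,ALT2}, the integral comes
from a sewing lemma for increments twisted by the semi-group.
\item
In \cite{MN}, following \cite{NR}, fractional calculus turns the problem into
Volterra estimates with singular kernels. The noise is of trace class there.
\end{itemize}

\vspace{0.3cm}

Our aim is to prove the theorem of \cite{GLT} without dyadic convolution
sums, twisted sewing, fractional calculus or continuation in time. Let $-A$
generate an analytic semi-group $S$, and let $(\cB_a)_{a\in\RR}$ be the
associated fractional power spaces. Given a $\gamma$-H\"older path $X$ in a
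Banach space $\cU$ and a map $B:\cB_\delta\to\cL(\cU,\cB_\rho)$, we look for
$Y\in\cC^\kappa([0,T];\cB_\delta)$ such that
\begin{equation}\label{mild}
Y(t)=S(t)y+\int_0^tS(t-s)B(Y(s))\vd X(s),\qquad t\le T.
\end{equation}
Throughout, $\theta=(\delta-\rho)^+$ denotes the loss of space regularity.
The results are the following:
\begin{enumerate}
\item
The additive problem is solved for any $\gamma\in(\theta,1)$
(Theorem~\ref{thm-add}).
\item
The non-linear problem is well posed when $B$ has a locally
$\epsilon$-H\"older derivative and $\gamma+\epsilon(\gamma-\theta)>1$. The
solution is global if this derivative is bounded (Theorem~\ref{thm-main}).
\item
Uniqueness can fail whenever $\gamma+\epsilon(\gamma-\theta)<1$
(Proposition~\ref{prop-ex}).
\end{enumerate}
The first two items are Theorems 1 and 2 of \cite{GLT}, whose arXiv text we
follow. That text states no restriction on $\epsilon$, but its proof uses
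$\gamma+\epsilon\kappa>1$, which implies our condition. The third item shows
that a restriction is necessary. Remarks \ref{rem-add} and \ref{rem-main}
compare the statements in detail.

\vspace{0.3cm}

The proof rests on two formulas. The first one is
\begin{equation}\label{intro-1}
\int_0^tS(t-s)\vd Z(s)=\int_0^\infty AS(u)\bigl(Z(t)-Z(t-u)\bigr)\vd u,
\end{equation}
where $Z$ is constant on $(-\infty,0]$. This is a form of a known integration
by parts \cite{MS,PV}. The closest version is that of Saef and Stannat
\cite[Proposition 4.7]{SS}, who derive it for the convolution already
constructed in \cite{GLT}. Here it replaces that construction. As the kernel
and the domain in \eqref{intro-1} do not depend on $t$, H\"older regularity
follows from one bound on a second difference, exactly as for Marchaud
derivatives \cite{SKM}.

The second formula is a version of Young's inequality: for large $p$,
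\begin{equation}\label{intro-2}
\Bigl\|\int_0^\cdot H\vd X\Bigr\|_{\cC^{\gamma-1/p}[0,t]}^p
\le c\,\|X\|_{\cC^\gamma[0,t]}^p\int_0^t\|H\|_{\cC^\beta[0,s]}^p\vd s.
\end{equation}
It costs one extra line in Young's own argument. Because the right-hand side
is an ordinary time integral, the classical Picard--Lindel\"of proof applies
on the whole interval at once. We have not found \eqref{intro-2} in the
literature. Its nearest relatives are the singular Volterra estimates of
\cite{NR,MN} and the special Gronwall lemmas for Young equations, such as
\cite[Lemma 3.3]{CDH}. The idea of first forming $Z=\int B(Y)\vd X$ and then
convolving with $S$ is taken from \cite{GLT}. The only results used without
proof are textbook facts on analytic semi-groups and Gronwall's lemma.

\vspace{0.3cm}

Section~\ref{sec-add} recalls these facts and treats the additive case.
Section~\ref{sec-nl} treats the non-linear case. Section~\ref{sec-ex}, on
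which the proofs do not depend, contains the counterexample.

\section{The additive noise case}\label{sec-add}

We first fix the functional setting, and then solve the equation with a
constant coefficient.

\subsection{Analytic semi-groups}

Let $-A$ generate a strongly continuous analytic semi-group $S$ on a Banach
space $\cB$. We assume that $\|S(t)\|$ decays exponentially, which is the
setting of \cite{GLT} up to a misprinted sign. For $a\in\RR$, put
$\|x\|_a=\|A^ax\|$. The space $\cB_a$ is the domain of $A^a$ if $a\ge0$, and
the completion of $\cB$ for this norm if $a<0$.

We use the following facts \cite[Sections 2.5 and 2.6]{Pazy}. For
$a,b\in\RR$, the map $S:(0,\infty)\to\cL(\cB_a,\cB_b)$ is continuously
differentiable with derivative $-AS$. Moreover there is $\lambda>0$ such
that, for $t>0$ and $0<\nu\le1$,
\begin{equation}\label{sg}
\|S(t)\|_{a\to b}\le c\,t^{-(b-a)^+}e^{-\lambda t},
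\qquad
\|S(t)-\mathrm{Id}\|_{a+\nu\to a}\le c\,t^\nu .
\end{equation}
Here and below, $c$ denotes a constant that may change from line to line.
Writing $S(s)-S(r)=(S(s-r)-\mathrm{Id})S(r)$, we deduce that for $0<r<s$,
\begin{equation}\label{orbit}
\|S(s)y-S(r)y\|_\delta
\le c\,(s-r)^\nu\min\bigl\{\|y\|_{\delta+\nu},\ r^{-\nu}\|y\|_\delta\bigr\}.
\end{equation}

\subsection{Mild solutions of the additive problem}

For a path $f$ in a Banach space, write $f(r,s)=f(s)-f(r)$ and
$$
[f]_{\beta,t}=\sup_{0\le r<s\le t}\frac{\|f(r,s)\|}{(s-r)^\beta},
\qquad
\|f\|_{\beta,t}=\sup_{0\le s\le t}\|f(s)\|+[f]_{\beta,t}.
$$
These are always computed in the space where the path is said to take its
values. Integrals against H\"older paths are limits of left-point Riemann
sums, as the mesh $|\Pi|$ of the partition $\Pi$ tends to zero.

\begin{theorem}\label{thm-add}
Let $\gamma\in(0,1)$ and $\rho,\delta,\kappa\in\RR$ satisfy
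\begin{equation}\label{cond-add}
0<\kappa\le\gamma,\qquad \kappa<\gamma+\rho-\delta .
\end{equation}
For $X\in\cC^\gamma([0,T];\cB_\rho)$ and $t\le T$, the integral
$\fS X(t)=\int_0^tS(t-s)\vd X(s)$ exists in $\cB_\delta$. It defines a linear
map $\fS:\cC^\gamma([0,T];\cB_\rho)\to\cC^\kappa([0,T];\cB_\delta)$, and
\begin{equation}\label{bound-add}
[\fS X]_{\kappa,t}\le c\,[X]_{\gamma,t},
\qquad
\|\fS X(t)\|_\delta\le c\,t^{\gamma-\theta}[X]_{\gamma,t},
\end{equation}
where $c$ depends only on $A$ and the exponents. If $X$ is of class $\cC^1$,
then $\fS X(t)=\int_0^tS(t-s)\dot X(s)\vd s$.
\end{theorem}

\begin{proof}
Set $X(s)=X(0)$ for $s<0$, and $k(u)=\|AS(u)\|_{\rho\to\delta}$. By
\eqref{sg}, $k(u)\le c\,u^{-(1+\delta-\rho)^+}e^{-\lambda u}$. Hence, by
\eqref{cond-add}, both $u^{\gamma-\kappa}k(u)$ and $u^\gamma k(u)$ are
integrable on $(0,\infty)$.

Let $(t_i)$ be a partition of $[0,t]$, and let $\pi(r)$ be its first point
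that is $\ge r$. Since $S(t-t_i)=\int_{t-t_i}^\infty AS(u)\vd u$, telescoping
gives
$$
\sum_iS(t-t_i)X(t_i,t_{i+1})=\int_0^\infty AS(u)X(\pi(t-u),t)\vd u .
$$
The integrand is bounded in $\cB_\delta$ by $[X]_{\gamma,t}u^\gamma k(u)$.
By dominated convergence, the sums tend to
\begin{equation}\label{formula}
\fS X(t)=\int_0^\infty AS(u)X(t-u,t)\vd u .
\end{equation}

For $0\le r<s\le t$ we have
$$
X(s-u,s)-X(r-u,r)=X(r,s)-X(r-u,s-u).
$$
The norm of this vector is therefore at most
$$
2[X]_{\gamma,t}\min\{u,s-r\}^\gamma
\le2[X]_{\gamma,t}\,u^{\gamma-\kappa}(s-r)^\kappa .
$$
Integrating against $k$ gives the first bound in \eqref{bound-add}. For the
second one, use $k(u)\le c\,u^{-1-\theta}$ on the part $u<t$ of
\eqref{formula}. The part $u>t$ equals $S(t)X(0,t)$, to which \eqref{sg}
applies.

Finally, if $X$ is $\cC^1$, the Riemann sums equal
$\sum_i\int_{t_i}^{t_{i+1}}S(t-t_i)\dot X(s)\vd s$. They converge in
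$\cB_\rho$ to $\int_0^tS(t-s)\dot X(s)\vd s$.
\end{proof}

\begin{remark}\label{rem-add}
With $\rho=-\alpha$, this is \cite[Theorem 1]{GLT}. The only difference
concerns the case $\rho>\delta$, where we have capped the time exponents at
$\gamma$. The cap is necessary: if $X$ takes its values along an eigenvector
of $A$, then $\fS X-X$ is of class $\cC^1$.
\end{remark}

\section{The non-linear problem}\label{sec-nl}

We now turn to \eqref{mild}. Fix an arbitrary horizon $T_0$, a path
$X\in\cC^\gamma([0,T_0];\cU)$, and exponents that satisfy \eqref{cond-add}
and $\gamma+\kappa>1$. Fix also $y\in\cB_{\delta+\kappa}$. Constants may
depend on $T_0$ and $y$, but not on $t\le T_0$. We start by constructing
Young's integral together with the bound \eqref{intro-2}.

\begin{proposition}\label{prop-young}
Let $\cV$ be a Banach space, $t\le T_0$, $\beta\in(0,1)$ and
$H\in\cC^\beta([0,t];\cL(\cU,\cV))$. Let $p\in(1,\infty]$ and
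$\eta=\gamma-1/p$, and assume that $\beta+\eta>1$. Put
$$
N(s)=\|H\|_{\beta,s},\qquad Q=[X]_{\gamma,t}\,\|N\|_{L^p(0,t)} .
$$
Then $Z=\int_0^\cdot H\vd X$ exists in $\cV$, and for $0\le r<s\le t$,
\begin{equation}\label{young}
\|Z(r,s)-H(r)X(r,s)\|\le c\,Q\,(s-r)^{\beta+\eta},
\qquad [Z]_{\eta,t}\le c\,Q ,
\end{equation}
where $c$ depends only on $\beta$, $\eta$ and $T_0$.
\end{proposition}

\begin{proof}
Since $N$ is non-decreasing, $N(v)(w-v)^{1/p}\le\|N\|_{L^p(v,w)}$. Thus
\begin{equation}\label{key}
N(v)\,\|X(v,w)\|\le Q\,(w-v)^\eta,\qquad 0\le v<w\le t .
\end{equation}
The rest is Young's argument \cite{Young}. Let $\Sigma_\Pi$ be the Riemann sum
over a partition $\Pi$ of $[r,s]$. Deleting a point $v$ with neighbours
$u<v<w$ changes it by $H(u,v)X(v,w)$, whose norm is at most
$Q(w-u)^{\beta+\eta}$ by \eqref{key}. If $\Pi$ has $n$ interior points, one of
them satisfies $w-u\le2(s-r)/n$. Deleting such points one at a time, we get
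$$
\|\Sigma_\Pi-H(r)X(r,s)\|
\le Q\,(s-r)^{\beta+\eta}\sum_{n\ge1}(2/n)^{\beta+\eta}.
$$
Applied on each interval of $\Pi$, this shows that refining $\Pi$ changes
$\Sigma_\Pi$ by $O(|\Pi|^{\beta+\eta-1})$. So the sums converge, and their
limit is additive in the interval and satisfies the first bound in
\eqref{young}. The second bound follows, because
$\|H(r)X(r,s)\|\le Q(s-r)^\eta$ by \eqref{key}.
\end{proof}

For $\cV=\cB_\rho$, it follows that
\begin{equation}\label{factor}
\int_0^tS(t-s)H(s)\vd X(s)=\fS Z(t)\quad\text{in }\cB_\delta .
\end{equation}
Indeed, by \eqref{sg} and \eqref{young} with $p=\infty$, the Riemann sums of
the two sides differ by at most
$$
c\sum_i(t-t_i)^{-\theta}(t_{i+1}-t_i)^{\beta+\gamma}
\le c\,|\Pi|^{\beta+\gamma-1}\int_0^t(t-s)^{-\theta}\vd s ,
$$
which tends to zero since $\theta<1$.

Our assumption on $B$ is that of \cite{GLT}, written with operator norms in
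place of tensor norms.

\begin{hypothesis}\label{hyp}
There is a map $C:\cB_\delta\to\cL(\cB_\delta,\cL(\cU,\cB_\rho))$ such that
$$
B(z)-B(z')=\int_0^1C\bigl(\tau z+(1-\tau)z'\bigr)(z-z')\vd\tau,
\qquad z,z'\in\cB_\delta .
$$
There are also $\epsilon\in(0,1]$ and non-decreasing functions $M_B,M_C$ such
that
$$
\|C(z)\|\le M_B(R),\qquad
\|C(z)-C(z')\|\le M_C(R)\,\|z-z'\|_\delta^\epsilon
$$
whenever $\|z\|_\delta,\|z'\|_\delta\le R$.
\end{hypothesis}

For the rest of this section we assume Hypothesis~\ref{hyp} and
\begin{equation}\label{cond-eps}
\gamma+\epsilon(\gamma-\theta)>1 .
\end{equation}
Choose $\nu\in(0,\gamma-\theta)$ with $\gamma+\epsilon\nu>1$, and set
$\beta=\min\{\kappa,\epsilon\nu\}$. Then choose $p<\infty$ so large that
$\eta=\gamma-1/p$ satisfies
$$
\beta+\eta>1,\qquad \nu<\eta-\theta .
$$
Our unknown will be the path $Z=\int_0^\cdot B(Y)\vd X$. To an
$\eta$-H\"older path $Z$ in $\cB_\rho$ we therefore associate the path
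$Y_Z=S(\cdot)y+\fS Z$ in $\cB_\delta$.

\begin{lemma}\label{lem}
There are a non-decreasing function $L$ and constants $c_R$ such that, if
$t\le T_0$ and $[Z]_{\eta,t},[Z']_{\eta,t}\le R$, then
$$
\|B(Y_Z)\|_{\beta,t}\le L(R),\qquad
\|B(Y_Z)-B(Y_{Z'})\|_{\beta,t}\le c_R\,[Z-Z']_{\eta,t}.
$$
If $M_B$ is bounded, then $L(R)\le c(1+R)$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm-add}, with $(\eta,\nu)$ in place of $(\gamma,\kappa)$, gives
$[\fS Z]_{\nu,t}\le c[Z]_{\eta,t}$, and $\fS Z(0)=0$. Combine this with
\eqref{orbit}, used with the exponents $\kappa$ and $\nu$. For some
$R'=c(1+R)$ we obtain
$$
\|Y_Z\|_{\beta,t}\le R',\qquad
\|Y_Z(r,s)\|_\delta\le R'\,r^{-\nu}(s-r)^\nu\quad(0<r<s\le t),
$$
and likewise for $Z'$. Since $B$ is $M_B(R')$-Lipschitz on the ball of radius
$R'$, we can take $L(R)=\|B(0)\|+R'M_B(R')$.

Next, $B(Y_Z)-B(Y_{Z'})=GD$, where
$$
G=\int_0^1C\bigl(\tau Y_Z+(1-\tau)Y_{Z'}\bigr)\vd\tau,\qquad D=\fS(Z-Z').
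$$
Write $(GD)(r,s)=G(s)D(r,s)+G(r,s)D(r)$. As $D(0)=0$, the last term vanishes
for $r=0$. For $r>0$ we have $\|D(r)\|_\delta\le r^\nu[D]_{\nu,t}$ and
$\|G(r,s)\|\le c_R\,r^{-\epsilon\nu}(s-r)^{\epsilon\nu}$. Since also
$\|G(s)\|\le M_B(R')$,
$$
\|(GD)(r,s)\|\le c_R\,[D]_{\nu,t}
\bigl((s-r)^\nu+T_0^{\nu-\epsilon\nu}(s-r)^{\epsilon\nu}\bigr).
$$
This proves the second bound, because $\beta\le\epsilon\nu$, $(GD)(0)=0$ and
$[D]_{\nu,t}\le c[Z-Z']_{\eta,t}$.
\end{proof}

\begin{theorem}\label{thm-main}
Assume \eqref{cond-add}, $\gamma+\kappa>1$, Hypothesis~\ref{hyp} and
\eqref{cond-eps}. Let $y\in\cB_{\delta+\kappa}$ and $T_0,\Lambda>0$. There is
$T\in(0,T_0]$ such that, for every $X$ with $[X]_{\gamma,T_0}\le\Lambda$,
equation \eqref{mild} has exactly one solution
$Y\in\cC^\kappa([0,T];\cB_\delta)$. If $M_B$ is bounded, one can take $T=T_0$.
The solutions driven by two such paths satisfy
$$
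\|Y-Y'\|_{\kappa,T}\le c\,[X-X']_{\gamma,T},
$$
where $c$ depends on $X$ and $X'$ only through $\Lambda$.
\end{theorem}

\begin{proof}
Let $E$ be the Banach space of paths $Z\in\cC^\eta([0,T];\cB_\rho)$ with
$Z(0)=0$, normed by $[Z]_{\eta,T}$. Define $\Gamma:E\to E$ by
$$
\Gamma Z=\int_0^\cdot B(Y_Z)\vd X .
$$
A fixed point $Z$ is $\gamma$-H\"older, by Proposition~\ref{prop-young} with
$p=\infty$. Hence $Y_Z$ is $\kappa$-H\"older by Theorem~\ref{thm-add} and
\eqref{orbit}, and it solves \eqref{mild} by \eqref{factor}. Conversely, let
$Y\in\cC^\kappa$ solve \eqref{mild}, and set $Z=\int_0^\cdot B(Y)\vd X$, which
lies in $E$ since $\gamma+\kappa>1$. Then $Y=Y_Z$ by \eqref{factor}, so
$Z=\Gamma Z$. It thus suffices to study the fixed points of $\Gamma$.

Let $\Gamma'$ be the map associated with $X'$, so that
\begin{equation}\label{diff}
\Gamma Z-\Gamma'Z'
=\int_0^\cdot\bigl(B(Y_Z)-B(Y_{Z'})\bigr)\vd X
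+\int_0^\cdot B(Y_{Z'})\vd(X-X').
\end{equation}
Proposition~\ref{prop-young} and Lemma~\ref{lem} give, for $t\le T$,
\begin{equation}\label{growth}
[\Gamma Z]_{\eta,t}^p\le c_0\int_0^tL\bigl([Z]_{\eta,s}\bigr)^p\vd s ,
\end{equation}
and, if $Z$ and $Z'$ have norm at most $R$ in $E$,
\begin{equation}\label{lip}
[\Gamma Z-\Gamma'Z']_{\eta,t}^p
\le c_R\int_0^t[Z-Z']_{\eta,s}^p\vd s+c_R\,[X-X']_{\gamma,T}^p .
\end{equation}
The constants depend on the driving paths only through $\Lambda$. We now
argue as for an ordinary differential equation.

\medskip
\noindent$\circ$ \emph{Existence.}
Let $Z_0=0$ and $Z_{n+1}=\Gamma Z_n$. If $c_0TL(1)^p\le1$, then \eqref{growth}
gives $[Z_n]_{\eta,T}\le1$ for all $n$. If $M_B$ is bounded, take instead
$T=T_0$. Then \eqref{growth} gives
$[Z_{n+1}]_{\eta,t}^p\le c\int_0^t(1+[Z_n]_{\eta,s}^p)\vd s$, so that
$1+[Z_n]_{\eta,t}^p\le e^{ct}$ by induction. In both cases the iterates stay
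in a ball of $E$ whose radius $R$ depends on $X$ only through $\Lambda$.
Iterating \eqref{lip} with $X'=X$ yields
$$
[Z_{n+1}-Z_n]_{\eta,t}^p\le R^p\,\frac{(c_Rt)^n}{n!}.
$$
Therefore $(Z_n)$ converges in this ball, and its limit is a fixed point by
\eqref{lip}.

\medskip
\noindent$\circ$ \emph{Uniqueness and dependence on $X$.}
Let $Z=\Gamma Z$ and $Z'=\Gamma'Z'$, and let $R$ bound both norms. By
\eqref{lip} and Gronwall's lemma,
$$
[Z-Z']_{\eta,T}\le c_R\,[X-X']_{\gamma,T}.
$$
For $X'=X$ this is uniqueness, so $R$ may be taken to be the radius found
above. Now apply Proposition~\ref{prop-young} with $p=\infty$ to \eqref{diff}.
With Lemma~\ref{lem}, this gives the same bound for $[Z-Z']_{\gamma,T}$. Since
$Y-Y'=\fS(Z-Z')$, Theorem~\ref{thm-add} ends the proof.
\end{proof}

\begin{remark}\label{rem-main}
Theorem~\ref{thm-main} is \cite[Theorem 2]{GLT}, with three corrections to the
printed statement.
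\begin{enumerate}
\item
The condition $\kappa<\max\{\gamma+\rho-\delta,1\}$ is a misprint for a
minimum, as the use of the additive theorem in the proof shows. The bound
$\kappa\le\gamma$ is then automatic if $\rho\le\delta$, and necessary
otherwise by Remark~\ref{rem-add}.
\item
Lipschitz continuity in $X$ must be understood on bounded sets. Already the
scalar equation $\vd Y=-Y\vd t+Y\vd X$ has the solution $ye^{-t+X(0,t)}$.
\item
A condition on $\epsilon$ is missing. The proof in \cite{GLT} integrates a
$\kappa\epsilon$-H\"older path against $X$, and so uses
$\gamma+\epsilon\kappa>1$. Since $\kappa\le\gamma-\theta$, this implies
\eqref{cond-eps}.
\end{enumerate}
\end{remark}

\begin{remark}
The proof in \cite{GLT} also shows that $Y$ is bounded in
$\cB_{\delta+\kappa}$. We did not need this, but it follows from
\eqref{bound-add} applied to $Z$ with $\delta+\kappa$ in place of $\delta$.
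\end{remark}

\section{A diagonal equation with two solutions}\label{sec-ex}

In this section we show that the threshold in \eqref{cond-eps} cannot be
lowered. The construction adapts Davie's example for ordinary equations
\cite[Example 1]{Davie}. To account for the loss $\theta$, each oscillation is
placed in an eigenspace of $A$ that matches its frequency. We leave aside the
case of equality in \eqref{cond-eps}, which the proof in \cite{GLT} does not
cover either.

\begin{proposition}\label{prop-ex}
Assume \eqref{cond-add}, $\gamma+\kappa>1$, $\epsilon>0$ and
$\gamma+\epsilon(\gamma-\theta)<1$. There exist $A$, a $\gamma$-H\"older path
$X$ and a map $B$ satisfying Hypothesis~\ref{hyp} such that \eqref{mild}, with
$y=0$, has two solutions in $\cC^\kappa([0,T];\cB_\delta)$ for all small $T$.
\end{proposition}

\begin{proof}
Put $\sigma=\gamma-\theta$. Then $\sigma\ge\kappa$, $\gamma+\sigma>1$ and
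$\epsilon<1$. Choose an integer $m$ with $m(1-\gamma-\epsilon\sigma)>1$, and
set $\omega_k=2\pi\,2^{mk}$ for $k\ge0$. Let $A$ be multiplication by
$(\omega_k)$ on $\cB=\ell^1$. Let $e_k$ be the coordinate vectors, normalized
in $\cB_\delta$, so that $\|e_k\|_\rho=\omega_k^{\rho-\delta}$.

\medskip
\noindent{\it Step 1: the paths.}
On $I_k=[2^{-k},2^{1-k}]$, $k\ge1$, let $j=k$ if $\rho\le\delta$ and $j=1$
otherwise, and define
\begin{gather*}
x(t)=\omega_k^{-\gamma}(1-\cos\omega_kt),\qquad
v(t)=\omega_k^{-\sigma}\sin\omega_kt,\\
W(t)=v(t)e_j,\qquad V(t)=W(t)+\int_{2^{-k}}^tAW(s)\vd s .
\end{gather*}
These paths vanish at the ends of each $I_k$, and we set them to zero at
$t=0$. Such a path is $b$-H\"older as soon as it is $O(\omega_k^{-b})$ on
$I_k$, with derivative $O(\omega_k^{1-b})$. Hence $x$ is $\gamma$-H\"older,
$V$ is $\gamma$-H\"older in $\cB_\rho$, and $W$ is $\sigma$-H\"older in
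$\cB_\delta$.

Let $u(t)=\int_0^t|v|^\epsilon v\,\dot x\vd s$. On $I_k$, the integrand equals
$$
\omega_k^{1-\gamma-\sigma-\epsilon\sigma}\,|\sin\omega_kt|^{2+\epsilon},
$$
so $u$ is Lipschitz and strictly increasing. Keeping only the contribution of
$I_{k+1}$, we get, for $t\in I_k$ and some $c>0$,
$$
u(t)\ge c\,2^{-k}\omega_k^{1-\gamma-\epsilon\sigma}\,\omega_k^{-\sigma}.
$$
By the choice of $m$, it follows that $u\ge|v|$ on $[0,T]$ for small $T$.

\medskip
\noindent{\it Step 2: the equation.}
Take a smooth function $\chi$ with $\chi(0)=0$ and $\chi=1$ outside $(-1,1)$.
Set $f(\xi,\zeta)=\chi(\xi/\zeta)|\zeta|^\epsilon\zeta$ for $\zeta\ne0$, and
$f(\xi,0)=0$. This function is positively homogeneous of degree $1+\epsilon$,
and locally $\cC^{1+\epsilon}$ away from the origin. It is therefore $\cC^1$
on $\RR^2$, with an $\epsilon$-H\"older gradient. Let
$\cU=\RR^2\times\cB_\rho$ and $X(t)=(t,x(t),V(t))$. For $z=\sum_kz_ke_k$, put
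$$
B(z)(b_1,b_2,h)
=\Bigl(\omega_0z_0\,b_1+f\Bigl(z_0,\sum_{k\ge1}z_k\Bigr)b_2\Bigr)e_0+h .
$$
Then Hypothesis~\ref{hyp} holds.

On $[0,T]$ we have $f(0,v)=0$ and $f(u,v)=|v|^\epsilon v$. So both $Y=W$ and
$Y=W+ue_0$ satisfy $\dot Y=-AY+B(Y)\dot X$ almost everywhere. On $[r,T]$ with
$r>0$, all these paths are Lipschitz and involve finitely many coordinates.
Hence
$$
Y(t)=S(t-r)Y(r)+\int_r^tS(t-s)B(Y(s))\vd X(s).
$$
Let $r\to0$. The first term tends to zero. The missing integral over $[0,r]$
equals $S(t-r)\fS Z(r)$ with $Z=\int_0^\cdot B(Y)\vd X$, by \eqref{factor}, and
it tends to zero by \eqref{bound-add}. Thus both paths solve \eqref{mild}.
They differ at every $t\in(0,T]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALT1}
D.~Addona, L.~Lorenzi and G.~Tessitore.
Regularity results for non-linear Young equations and applications.
arXiv:2110.03248.

\bibitem{ALT2}
D.~Addona, L.~Lorenzi and G.~Tessitore.
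Young equations with singularities. arXiv:2212.14346.

\bibitem{CDH}
N.~D. Cong, L.~H. Duc and P.~T. Hong.
Nonautonomous Young differential equations revisited. arXiv:1705.07473.

\bibitem{Davie}
A.~M. Davie.
Differential equations driven by rough paths: an approach via discrete
approximation. arXiv:0710.0772.

\bibitem{Gal}
L.~Galeati.
Nonlinear Young differential equations: a review. arXiv:2009.12884.

\bibitem{GLT}
M.~Gubinelli, A.~Lejay and S.~Tindel.
Young integrals and SPDEs.
\emph{Potential Anal.} 25 (2006), 307--326. arXiv:math/0407294.

\bibitem{GT}
M.~Gubinelli and S.~Tindel.
Rough evolution equations. \emph{Ann. Probab.} 38 (2010), 1--75.

\bibitem{Lyons}
T.~Lyons.
Differential equations driven by rough signals (I): an extension of an
inequality of L.~C. Young. \emph{Math. Res. Lett.} 1 (1994), 451--464.

\bibitem{MN}
B.~Maslowski and D.~Nualart.
Evolution equations driven by a fractional Brownian motion.
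\emph{J. Funct. Anal.} 202 (2003), 277--305.

\bibitem{MS}
B.~Maslowski and B.~Schmalfuss.
Random dynamical systems and stationary solutions of differential equations
driven by the fractional Brownian motion.
\emph{Stochastic Anal. Appl.} 22 (2004), 1577--1607.

\bibitem{NR}
D.~Nualart and A.~R\u{a}\c{s}canu.
Differential equations driven by fractional Brownian motion.
\emph{Collect. Math.} 53 (2002), 55--81.

\bibitem{Pazy}
A.~Pazy.
\emph{Semigroups of Linear Operators and Applications to Partial Differential
Equations}. Springer, 1983.

\bibitem{PV}
M.~Pronk and M.~Veraar.
A new approach to stochastic evolution equations with adapted drift.
\emph{J. Differential Equations} 256 (2014), 3634--3683.

\bibitem{SS}
A.~Saef and W.~Stannat.
Stability of travelling wave solutions to reaction-diffusion equations driven
by additive noise with H\"older continuous paths. arXiv:2501.12944.

\bibitem{SKM}
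S.~G. Samko, A.~A. Kilbas and O.~I. Marichev.
\emph{Fractional Integrals and Derivatives: Theory and Applications}.
Gordon and Breach, 1993.

\bibitem{Young}
L.~C. Young.
An inequality of the H\"older type, connected with Stieltjes integration.
\emph{Acta Math.} 67 (1936), 251--282.

\end{thebibliography}

\end{document}
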